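\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\vfill

\begin{center}
{\bf Condensation of Micro-organisms \\
and an Exact Van der Waals Equation}

\vfill

{\bf ABSTRACT}

\end{center}

We study the model of the red tide due to Nojiri, Kawamura and Sugamoto, in which micro-organisms are hard multipole sources in a Stokes fluid, weighted by the entropy they produce. We take the thermodynamic limit at all densities and temperatures, without a virial expansion. If the fluid is enclosed by a no-slip wall of any shape, an equation of Van der Waals form with the Maxwell construction is exact. Its attraction constant is explicit, and is positive precisely for non-reciprocal strokes. Under an explicit condition on the stroke, we prove a first order transition from an exponentially dilute gas to a dense phase. In two dimensions the micro-organisms may rotate freely. The wall is essential: in an unbounded fluid, the lowest mode of the original interaction gives no jump of the density at any temperature.

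\vfill

\newpage

The Van der Waals equation is the simplest account of how a gas condenses. It is often obtained by extrapolating a low density expansion, which cannot decide whether a transition really occurs. It is known to become exact, with the Maxwell construction, when the range of the attraction is sent to infinity \cite{lp,gp}. Without such a limit, transitions of continuum particles have been proved for interactions designed for the purpose \cite{lmp,hjlp,oai}.

Micro-organisms in water form a system whose interaction is instead dictated by the Stokes equation. Their swimming was described as a gauge theory by Shapere and Wilczek \cite{sw}, and in the language of strings in Ref.~\cite{ksn}. Nojiri, Kawamura and Sugamoto \cite{nks} then treated them as hard multipole sources with the statistical weight ${\rm e}^{-S}$, where $S$ is the entropy produced in the fluid. From the second virial coefficient they obtained $p=RT/(V-b)-a/(V^2RT)$, and interpreted the loop of this equation as the red tide. We know of no treatment of their model beyond this approximation.

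In this paper, we keep their weight and their hard core, specify the boundary of the fluid, and take the thermodynamic limit exactly. The limit is given in (I) below. In a closed container it leads to an exact Van der Waals equation (II). In an unbounded fluid it shows that the loop of Ref.~\cite{nks} is an artifact for the lowest mode (III). Our main result (IV) is that condensation does occur in a closed container. At a fixed number of micro-organisms it appears as a macroscopic inhomogeneity (V).

The mechanism has a precedent in elasticity, in Eshelby's theory of inclusions \cite{esh}, Cahn's coherent spinodal \cite{cahn} and, most closely, the theory of hydrogen in metals by Wagner and Horner \cite{wh}. There the surface of the sample produces an attraction of mean field type. A local free energy plus a shape dependent term was conjectured for dipolar media in a field in Ref.~\cite{bgw}, and derived for spin systems with non-additive interactions in Ref.~\cite{mori}. We borrow the smearing of sources from Onsager \cite{ons}, the blow-up argument and the layered trial states from the calculus of variations \cite{fm,kohn}, and the idea of a forbidden gap from lattice models \cite{bk}.

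\medskip

We work in $d\geq2$ dimensions. A micro-organism at $x_j$ occupies $x_j+K$, where $K$ is a convex body of volume $v_0$ containing the origin. Different bodies may not overlap. The standard example is a ball of diameter $r_0$.

A micro-organism exerts no net force or torque, so it acts on the fluid through a symmetric stress $\Sigma(x-x_j,t)$, $0\leq t\leq t_0$, which vanishes outside the body. We take $\Sigma$ to be a finite sum of products of a bounded matrix function of $x$ and a square integrable function of $t$. Thus $\Sigma(x)$ lies in a finite dimensional space of time dependent matrices, on which we use the norm
\begin{equation}
|\Gamma|^2={1\over\eta}\int_0^{t_0}{\rm tr}\,\Gamma(t)^2\,dt\ .
\end{equation}
Here $\eta$ is the viscosity. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2(dx)$. The moments of $\Sigma$ are the multipoles, and the lowest one is the stresslet $\sigma=\int\Sigma\,dx$. We call the stroke {\it simple} if $\Sigma=\sigma(t)\chi(x)$ with $\int\chi=1$.

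We consider two systems. In the {\it aligned} system all micro-organisms have the same $\Sigma$. In the {\it rotating} system $d=2$, $K$ is a disc, the stroke is simple with radial $\chi$, and each micro-organism has its own orientation, over which we average uniformly. In both cases $X$ denotes a configuration and $F_X$ the sum of the stresses.

Let the fluid fill an open set $D$. The flow is determined by
\begin{equation}
\nabla\cdot{\bf v}=0\ ,\qquad
\eta\Delta{\bf v}-\nabla p_{\rm fluid}+\nabla\cdot F_X=0\ ,\qquad
{\bf v}|_{\partial D}=0\ .
\end{equation}
Write $e({\bf v})$ for the symmetrized gradient. Let $P_D$ be the orthogonal projection onto the closed span of the fields $e({\bf w})$, with ${\bf w}$ smooth, divergence free and compactly supported in $D$. The weak form of the Stokes equation is $2\eta\,e({\bf v})=-P_DF_X$. The weight is therefore ${\rm e}^{-U/kT}$, with
\begin{equation}
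\label{U}
U=kTS=2\eta\int dt\int dx\ {\rm tr}\,e({\bf v})^2={1\over2}\|P_DF_X\|^2\ .
\end{equation}
Note that $P_DF$ depends only on $F|_D$, vanishes outside $D$, and is zero if $F$ is constant on $D$.

In the whole space, $P\equiv P_{{\mathbb R}^d}$ projects the Fourier mode of direction $n$ onto the matrices $n\otimes b+b\otimes n$ with $b\perp n$. Hence for a real function $\rho$,
\begin{equation}
\label{A}
\|P\sigma\rho\|^2=\int{d^dq\over(2\pi)^d}\,A\Bigl({q\over|q|}\Bigr)|\hat\rho(q)|^2\ ,
\qquad
A(n)={2\over\eta}\int dt\,\bigl\{|\sigma n|^2-(n\cdot\sigma n)^2\bigr\}\ .
\end{equation}
We denote the minimum, the mean and the maximum of $A$ on the unit sphere by $\kappa$, $\bar A$ and $A_{\max}$. We have $\kappa=0$ exactly when the matrices $\sigma(t)$ have a common eigenvector. Otherwise we call the stroke {\it non-reciprocal}.

In two dimensions we may take $\sigma$ traceless and put $s=\sigma_{11}+i\sigma_{12}$. For $n=(\cos\theta,\sin\theta)$ we find
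\begin{equation}
\label{A2}
A=M-m\cos(4\theta-\gamma)\ ,\qquad
M={1\over\eta}\int|s|^2dt\ ,\qquad
m\,{\rm e}^{i\gamma}={1\over\eta}\int s^2dt\ .
\end{equation}
So $\bar A=M$ and $\kappa=M-m$. A stroke is reciprocal if $s(t)$ stays on a line through the origin, and $m=0$ if $s(t)$ goes uniformly round a circle centred there.

Two simple strokes of a disc are of special interest:
\begin{equation}
\label{chi}
\chi_{\rm e}={1\over v_0}1_K\ ,\qquad
\chi_{\rm p}={1\over v_0}\Bigl(4-{24|x|^2\over r_0^2}\Bigr)1_K\ .
\end{equation}
The first gives a uniform strain inside an isolated body \cite{esh}, that is, an elliptic deformation. The second has zero second moment. The mean of a biharmonic function over a circle of radius $r$ is a linear function of $r^2$, so $\chi_{\rm p}$ acts on such functions as a delta function. Since free Stokes flows are biharmonic, $\chi_{\rm p}$ is equivalent to a point source. It is the pure mode $a_{-2}=-s/4\pi\eta$ of Ref.~\cite{nks}. In the whole plane, Eq.~(\ref{U}) then consists of a constant self energy per micro-organism and the pair potential
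\begin{equation}
\label{pair}
\phi=-{2m\over\pi}\,{\cos(4\arg z-\gamma)\over|z|^2}
=-32\pi\eta\,{\rm Re}\Bigl({\bar z\over z^3}\int a_{-2}^2\,dt\Bigr)\ .
\end{equation}
Up to a normalization factor, this is the interaction of Ref.~\cite{nks} for $l=-2$.

\medskip

The potential (\ref{pair}) is not absolutely integrable, so we need a substitute for the usual additivity of the energy. For a bounded open set $O$, let $[G]_O$ be the supremum of $|\langle G,h\rangle|$ over the fields $h$ which are biharmonic in $O$, vanish outside it, and have $\|h\|\leq1$.

By the interior estimates for biharmonic functions, these $h$ form a precompact set in $L^2(O')$ for each compact $O'\subset O$. The remaining layer contributes at most $\|G\|_\infty|O\setminus O'|^{1/2}$. Therefore
\begin{equation}
\label{weak}
[G_j]_O\to0\quad\mbox{if the $G_j$ are uniformly bounded and tend weakly to $0$.}
\end{equation}

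Let $O_i$ be disjoint bounded open subsets of $D$. We claim that
\begin{equation}
\label{add}
\sum_i\|P_{O_i}G\|^2\ \leq\ \|P_DG\|^2\ \leq\
\sum_i\bigl(\|P_{O_i}G\|+[G]_{O_i}\bigr)^2\ ,
\end{equation}
where for the second inequality $G$ must vanish outside $\bigcup O_i$. The first holds because the $P_{O_i}$ are mutually orthogonal subprojections of $P_D$.

For the second, put $E=P_DG$ and $h_i=E-P_{O_i}E$. The field $h_i$ is the strain of a divergence free flow, and it is orthogonal to the strains of all test flows in $O_i$. That flow thus solves the free Stokes equation in $O_i$, and $h_i$ is biharmonic there. Moreover $P_{O_i}E$ and $h_i$ both have norm at most $\|E\|_{L^2(O_i)}$ in $O_i$. Hence
\begin{equation}
\|E\|^2=\langle G,E\rangle\leq
\sum_i\bigl(\|P_{O_i}G\|+[G]_{O_i}\bigr)\|E\|_{L^2(O_i)}\ ,
\end{equation}
and the Schwarz inequality gives Eq.~(\ref{add}).

\medskip

We now turn to the partition function. Let $\Omega$ be any bounded open set of unit volume, and confine the bodies to $L\Omega$, of volume $V=L^d$. The fluid fills $LD$, where either $D=\Omega$ (a {\it closed container}) or $D={\mathbb R}^d$ ({\it open water}). We put
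\begin{equation}
Z_N={1\over N!}\int{\rm e}^{-U/kT}dX\ ,\qquad
p(\mu)=\lim_{L\to\infty}{kT\over V}\ln\sum_N{\rm e}^{\mu N/kT}Z_N\ .
\end{equation}
The momentum integrals and the subtraction of a constant self energy would only shift $\mu$.

The {\it profile} of $X$ is the pair $u_X=(\rho_X,G_X)$ of functions on $\Omega$ given by
\begin{equation}
\rho_X(y)={1\over v_0}\sum_j1_K(Ly-x_j)\ ,\qquad G_X(y)=F_X(Ly)\ .
\end{equation}
Then $N=V\int\rho_X$ and $U={V\over2}\|P_DG_X\|^2$. Because of the hard core, $u_X$ takes values in the compact convex set of pairs $(c,\Gamma)$ with $0\leq c\leq1/v_0$ and $|\Gamma|\leq\sup|\Sigma|$. All measurable functions $u=(\rho,G)$ with such values form a compact metrizable space in the weak topology of $L^2$. Neighbourhoods will refer to this topology.

For a set ${\cal U}$ of profiles, define
\begin{equation}
W_L({\cal U})=-{kT\over V}\ln\sum_N{1\over N!}
\int_{u_X\in{\cal U}}{\rm e}^{-U/kT}dX\ .
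\end{equation}
Let $\underline I_D(u)$ and $\overline I_D(u)$ be the suprema of $\liminf_LW_L({\cal U})$ and $\limsup_LW_L({\cal U})$ over the open neighbourhoods ${\cal U}$ of $u$. By construction they are lower semicontinuous, and they are at least $-kT$ because $U\geq0$.

For the unit cube $B$ with walls and a constant profile $w=(c,\Gamma)$, we define the local free energy
\begin{equation}
f(w)=\underline I_B(w)\ .
\end{equation}
Below, $C$ denotes constants independent of $L$ and $\epsilon$.

We first show that also $\overline I_B(w)=f(w)$. We may assume $f(w)<\infty$. By Eq.~(\ref{weak}), $w$ has a neighbourhood ${\cal U}$ in which $|\int_Bu-w|<\epsilon$ and $[G-\Gamma]_B<\epsilon$. Choose $\ell$ with $W_\ell({\cal U})\leq f(w)+\epsilon$.

Pack $LB$ with $\lfloor L/\ell\rfloor^d$ cubes $O_i$ of side $\ell$. Put into each one a configuration $X_i$ with profile in ${\cal U}$, and leave the rest empty. The total profile has mean within $\epsilon$ of $w$ on each small cube. It therefore lies in any prescribed neighbourhood ${\cal U}'$ of $w$, if $\epsilon$ is small and $L$ is large.

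Since constants drive no flow, we may replace $F_X$ by $F_X-\Gamma$ in Eq.~(\ref{U}). Omitting the empty layer then changes $U$ by $o(V)$. As $[F_X-\Gamma]_{O_i}\leq\epsilon\ell^{d/2}$, Eq.~(\ref{add}) gives
\begin{equation}
U(X)\leq\sum_i{1\over2}\|P_{O_i}F_{X_i}\|^2+C\epsilon V+o(V)\ .
\end{equation}
The integral factorizes over the cubes, and $\limsup W_L({\cal U}')\leq f(w)+C\epsilon$. This proves the assertion.

Next take a general profile $u=(\rho,G)$ in $\Omega$. We shall use the identity
\begin{equation}
\label{split}
\|P_DG_X\|^2=\|P_DG\|^2+\|P_D(G_X-G)\|^2+2\langle G_X-G,P_DG\rangle\ ,
\end{equation}
whose last term is as small as we wish when $u_X$ is near $u$.

Put $f_\epsilon=\min(f,1/\epsilon)$. Each constant $w$ has an open neighbourhood ${\cal U}_w$, among the profiles in the walled cube $B$, with $\liminf W_L({\cal U}_w)\geq f_\epsilon(w)-\epsilon$. By the Lebesgue differentiation theorem and the Vitali covering theorem, there are finitely many disjoint cubes $B_i\subset\Omega$, which leave a volume less than $\epsilon^2$ uncovered, such that the value $w_i$ of $u$ at the centre of $B_i$ has three properties:
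\begin{itemize}
\item the mean of $|u-w_i|^2$ over $B_i$ is less than $\epsilon^2$;
\item the mean of $f_\epsilon(u)$ over $B_i$ is within $\epsilon$ of $f_\epsilon(w_i)$;
\item $u|_{B_i}$, rescaled to $B$, lies in ${\cal U}_{w_i}$.
\end{itemize}
Let $\tilde u=(\tilde\rho,\tilde G)$ equal $w_i$ on $B_i$ and zero elsewhere. Then $\|u-\tilde u\|\leq C\epsilon$.

For the lower bound, let $u_X$ be near $u$, and let $X_i$ consist of the bodies lying wholly in $LB_i$. The bodies cut by the faces fill a fraction $O(1/L)$ of the volume, so the rescaled profile of $X_i$ lies in ${\cal U}_{w_i}$ for large $L$. In the second term of Eq.~(\ref{split}) we replace $G$ by $\tilde G$ and use the first inequality (\ref{add}). Since $P_{B_i}\tilde G=0$, we get
\begin{equation}
\|P_DG_X\|^2\geq\|P_DG\|^2+\sum_i\|P_{B_i}G_{X_i}\|^2-C\epsilon-o(1)\ .
\end{equation}
The other micro-organisms lie in a region of volume at most $(\epsilon^2+o(1))V$. Summing over them gives at most a factor ${\rm e}^{(\epsilon^2+o(1))V}$. Therefore
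\begin{equation}
\label{lower}
\underline I_D(u)\geq\int_\Omega f_\epsilon(u)\,dy+{1\over2}\|P_DG\|^2-C\epsilon\ .
\end{equation}

For the upper bound, assume $\int f(u)<\infty$ and repeat the covering with $f$ in place of $f_\epsilon$ in the second property. A prescribed neighbourhood of $u$ contains $\tilde u$ when $\epsilon$ is small. Fill each $LB_i$ with a configuration whose profile is near $w_i$, and leave the rest empty. Then $u_X$ is near $\tilde u$, and by Eq.~(\ref{weak}) we can arrange $[G_X-\tilde G]_{B_i}\leq\epsilon|B_i|^{1/2}$. Eq.~(\ref{split}) with $\tilde G$ and the second inequality (\ref{add}) give
\begin{equation}
\|P_DG_X\|^2\leq\|P_DG\|^2+\sum_i\|P_{B_i}G_{X_i}\|^2+C\epsilon\ .
\end{equation}
Using $\overline I_B(w_i)=f(w_i)$ in each cube, we obtain the bound opposite to Eq.~(\ref{lower}). Letting $\epsilon\to0$, we have proved the following.

\begin{quote}
(I) {\it For every stroke, shape and temperature, and in both geometries, $\underline I_D$ and $\overline I_D$ are equal to}
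\begin{equation}
\label{I}
I_D(u)=\int_\Omega f(u)\,dy+{1\over2}\|P_DG\|^2\ .
\end{equation}
\end{quote}

A closed set of profiles can be covered by finitely many small neighbourhoods, so $\liminf W_L$ of such a set is at least the minimum of $I_D$ on it. Consequently the pressure exists and equals
\begin{equation}
\label{pgen}
p(\mu)=\max_u\Bigl\{\mu\int\rho-I_D(u)\Bigr\}\ .
\end{equation}
In a closed container, the last term of Eq.~(\ref{I}) is non-negative and vanishes for constants. With $f(c)\equiv\min_\Gamma f(c,\Gamma)$, we thus find for every shape
\begin{equation}
\label{pclosed}
p(\mu)=\max_c\,\{\mu c-f(c)\}\ .
\end{equation}
The left and right derivatives of $p$ are the smallest and the largest maximizer $c$.

We write $f_0=kTh(c)$ for the function $f$ of the hard bodies with $\Sigma=0$. Here $h$ does not depend on $T$, and $h(c)\geq c(\ln c-1)$ because $Z_N\leq V^N/N!$. It is infinite above the close packing density $\rho_*$. It is finite below $\rho_*$, as one sees by dilating a dense periodic packing and letting each body move slightly. Since $0\leq U\leq CN$, the function $f(c)$ is also finite for $c<\rho_*$.

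\medskip

We now derive the equation of state of the aligned system. Here $G_X-\sigma\rho_X$ tends weakly to zero, uniformly in $X$. So only profiles with $G=\sigma\rho$ occur, and we write $I_D(\rho)$.

Let $\rho_j$ take the values $c_1$ and $c_2$ on alternating layers of period $1/j$ and normal $n$, with volume fractions $\lambda$ and $1-\lambda$. It tends weakly to $c=\lambda c_1+(1-\lambda)c_2$. The Fourier transform of $(\rho_j-c)1_\Omega$ is a sum of translates of $\hat1_\Omega$ by non-zero multiples of $2\pi jn$. By Eq.~(\ref{A}),
\begin{equation}
\|P\sigma\rho_j\|^2\to\|P\sigma c1_\Omega\|^2+A(n)\lambda(1-\lambda)(c_1-c_2)^2\ .
\end{equation}
We choose $n$ with $A(n)=\kappa$. The lower semicontinuity of $I_{{\mathbb R}^d}$ then gives
\begin{equation}
f(c)\leq\lambda f(c_1)+(1-\lambda)f(c_2)+{\kappa\over2}\lambda(1-\lambda)(c_1-c_2)^2\ .
\end{equation}
In other words,
\begin{equation}
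\label{g}
g(c)\equiv f(c)+ac^2\quad\mbox{is convex, where}\quad a\equiv{\kappa\over2}\ .
\end{equation}

This allows us to fix the number of micro-organisms. If $N/V\to c\in(0,\rho_*)$, then
\begin{equation}
\label{can}
-{kT\over V}\ln Z_N\to\min\Bigl\{I_D(\rho):\int\rho=c\Bigr\}\ .
\end{equation}
The upper bound on $Z_N$ follows from the covering argument above. For the lower bound, take a minimizer $\rho$ and put $\rho_\delta=(1-\delta)\rho+\delta c'$ with $c<c'<\rho_*$. By Eq.~(\ref{g}), $\limsup_{\delta\to0}I_D(\rho_\delta)\leq I_D(\rho)$. Configurations near $\rho_\delta$ contain $N+j$ bodies with $0<j\leq C\delta V$. Deleting $j$ of them changes $U$ by at most $C\sqrt\delta\,V$. Hence, for small $\delta$,
\begin{equation}
Z_{N+j}\leq Z_N\,{V^j\over j!}\,{\rm e}^{C\sqrt\delta V}\leq Z_N\,{\rm e}^{C'\sqrt\delta V}\ ,
\end{equation}
and $\delta\to0$ gives Eq.~(\ref{can}). In particular $f_0$ is the usual free energy of the hard bodies.

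In open water, Eq.~(\ref{I}) becomes
\begin{equation}
\label{open}
I_{{\mathbb R}^d}(\rho)=\int_\Omega g(\rho)\,dy
+{1\over2}\int{d^dq\over(2\pi)^d}\,(A-\kappa)|\hat\rho|^2\ ,
\end{equation}
and both terms are convex. Let $\Omega$ be a ball of radius $R_0$ centred at the origin, which corresponds to the polar integration of Ref.~\cite{nks}.

The function $A-\bar A$ is a sum of spherical harmonics of degrees 2 and 4. As a multiplier it is therefore the principal value convolution with $Y(y/|y|)|y|^{-d}$, where $Y$ is even and has zero mean \cite{stein}. If $r(n)$ is the distance from $y\in\Omega$ to the sphere in the direction $n$, then $r(n)r(-n)=R_0^2-|y|^2$. Thus the convolution with $1_\Omega$ vanishes in the ball:
\begin{equation}
\int Y(n)\ln r(n)\,dn={1\over2}\ln(R_0^2-|y|^2)\int Y(n)\,dn=0\ .
\end{equation}
It follows that Eq.~(\ref{open}) has no cross term between a constant and a perturbation of zero mean, so the uniform profile attains the minimum (\ref{can}). The free energy of a spherical cloud in open water is then
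\begin{equation}
\label{ball}
f_\circ(c)=g(c)+{1\over2}(\bar A-\kappa)c^2=f(c)+{1\over2}\bar Ac^2\ .
\end{equation}

Let $p_\circ=cf_\circ'-f_\circ$ be its pressure, with right derivatives where necessary, and let $p_0=cg'-g$. For a simple stroke with constant $A$, the energy in open water is ${1\over2}\kappa\|\chi\|^2N$, so $g-f_0$ is linear. Eqs.~(\ref{pclosed}), (\ref{g}) and (\ref{ball}) now give the following.

\begin{quote}
(II) {\it For the aligned system in a closed container of any shape, the equation of state at all densities and temperatures is the Maxwell construction applied to}
\begin{equation}
\label{vdw}
p=p_0(c,T)-ac^2\ ,\qquad
a={1\over\eta}\min_{|n|=1}\int dt\,\bigl\{|\sigma n|^2-(n\cdot\sigma n)^2\bigr\}\ .
\end{equation}
{\it The function $p_0=p_\circ-{1\over2}(\bar A-\kappa)c^2$ is non-decreasing in $c$ and is determined by the interaction in open water. For a simple stroke with constant $A$, it is the pressure of the hard bodies alone.}
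\end{quote}

In two dimensions
\begin{equation}
a=8\pi^2\eta\Bigl\{\int|a_{-2}|^2dt-\Bigl|\int a_{-2}^2\,dt\Bigr|\Bigr\}\ .
\end{equation}
This attraction is of second order in the amplitude and independent of $T$, whereas that of Ref.~\cite{nks} is of fourth order and proportional to $1/T$. Its origin is that the wall cancels the flow of a uniform stress, so that a compact population dissipates less than scattered individuals. For the circular mode $a_{-2}\propto{\rm e}^{i\omega t}$, run over whole periods, Eq.~(\ref{vdw}) is exactly the hard disc pressure minus $ac^2$.

The situation in open water is different. If $A$ is not constant, then $A-\kappa>0$ almost everywhere, since $A$ is a polynomial. The functional (\ref{open}) is then strictly convex. The maximizer in Eq.~(\ref{pgen}) is unique, and so $p(\mu)$ is differentiable.

\begin{quote}
(III) {\it For the aligned system in open water with non-constant $A$, the density $p'(\mu)$ is continuous at every temperature and for every shape of the cloud. For a spherical cloud, $dp_\circ/dc\geq(\bar A-\kappa)c$.}
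\end{quote}

This applies to the potential (\ref{pair}) whenever it is non-zero, even if higher modes are added. Its exact isotherms have neither a loop nor a flat part.

\medskip

It remains to show that Eq.~(\ref{pclosed}) does contain a transition. We take a simple stroke with $\kappa>0$, in either the aligned or the rotating system, and put $\nu=\int\chi^2$. We can write
\begin{equation}
G_X=\sigma Q_X\ ,\qquad Q_X(y)=\sum_j{\rm e}^{i\alpha_j}\chi(Ly-x_j)\ ,\qquad
\|Q_X\|^2=\nu{N\over V}\ .
\end{equation}
In the aligned system all $\alpha_j=0$. In the rotating system $\alpha_j/2$ is the orientation, and $\sigma Q$ is the matrix that belongs to the complex number $sQ$. In both systems
\begin{equation}
\label{coerc}
\|P\sigma Q\|^2\geq\kappa\|Q\|^2\ .
\end{equation}
For real $Q$ this follows from Eq.~(\ref{A}). For complex $Q$ in two dimensions, the projected Fourier mode has the squared norm ${1\over2}|{\rm e}^{-2i\theta}s\hat Q(q)-{\rm e}^{2i\theta}\overline{s\hat Q(-q)}|^2$ at each time. Hence
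\begin{equation}
\|P\sigma Q\|^2=\int{d^2q\over(2\pi)^2}\Bigl\{M|\hat Q(q)|^2
-m\,{\rm Re}\bigl[{\rm e}^{i(\gamma-4\theta)}\hat Q(q)\hat Q(-q)\bigr]\Bigr\}\ ,
\end{equation}
which is at least $(M-m)\|Q\|^2$.

A constant profile with finite $f$ has the form $(c,\sigma\zeta)$ with $|\zeta|\leq c$, and $\zeta=c$ in the aligned system. As $u_X$ approaches it,
\begin{equation}
\|Q_X-\zeta1_\Omega\|^2\to\nu c-|\zeta|^2\geq c(\nu-c)\ .
\end{equation}
We insert this and Eq.~(\ref{coerc}) into Eq.~(\ref{split}) with $D={\mathbb R}^d$, and compare with Eq.~(\ref{I}). The term $\|PG\|^2$ cancels, and we find in both systems
\begin{equation}
\label{flow}
f(c)\geq f_0(c)+ac(\nu-c)\ .
\end{equation}
In the aligned system, the same argument with $A\leq A_{\max}$ gives
\begin{equation}
\label{fup}
f(c)\leq f_0(c)+{1\over2}A_*c(\nu-c)
\end{equation}
with $A_*=A_{\max}$.

If $K$ is a ball and $\chi$ is radial, we may take $A_*=\bar A$. Indeed, consider a spherical cloud in open water and rotate all positions together, keeping $\sigma$ fixed. This preserves the hard core measure, and the average of $U$ over the rotations is ${1\over2}\bar A\nu N$. Jensen's inequality gives $f_\circ\leq f_0+{1\over2}\bar A\nu c$, and Eq.~(\ref{ball}) turns this into Eq.~(\ref{fup}).

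Now suppose that
\begin{equation}
\label{crit}
\rho_{\rm l}\equiv\nu-{A_*\over\kappa}(\nu-\rho_*)>0\ ,
\end{equation}
and fix any $c_2\in(0,\rho_{\rm l})$. We can choose $c_1<\rho_*$ and $\mu_0$ such that
\begin{equation}
{1\over2}A_*(\nu-c_1)<\mu_0<a(\nu-c_2)\ .
\end{equation}
Put $\Delta=a(\nu-c_2)-\mu_0>0$. For $\mu\leq\mu_0$ and $c\leq c_2$, Eq.~(\ref{flow}) gives
\begin{equation}
\label{gap}
\mu c-f(c)\leq-c\,\{\Delta+kT(\ln c-1)\}\leq kT{\rm e}^{-\Delta/kT}\ .
\end{equation}
The middle expression is negative for $c>{\rm e}^{1-\Delta/kT}$, while $p\geq0$. So for $\mu\leq\mu_0$, no maximizer of Eq.~(\ref{pclosed}) lies in the interval $({\rm e}^{1-\Delta/kT},c_2]$, which is non-empty at low $T$.

On the other hand, Eq.~(\ref{fup}) gives for the aligned system
\begin{equation}
\label{plow}
p(\mu_0)\geq c_1\Bigl\{\mu_0-{1\over2}A_*(\nu-c_1)\Bigr\}-kTh(c_1)\ ,
\end{equation}
which has a positive limit as $T\to0$. In the rotating system we restrict all angles to $|\alpha_j|<\delta$. Then $U$ differs from its aligned value by at most $C\delta N$, with $C$ independent of $T$. Eq.~(\ref{plow}) thus holds with $\mu_0$ on the right replaced by $\mu_0-C\delta-kT\ln(\pi/\delta)$. For a small fixed $\delta$ the limit is again positive.

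Comparing with Eq.~(\ref{gap}), we see that at low $T$ every maximizer at $\mu_0$ exceeds $c_2$. As $\mu\to-\infty$ the maximizers tend to zero. They are monotone in $\mu$ and avoid the interval above, so they must jump across it.

\begin{quote}
(IV) {\it Consider the aligned or the rotating system in a closed container of any shape, with a simple non-reciprocal stroke satisfying Eq.~(\ref{crit}). For every $c_2\in(0,\rho_{\rm l})$ there are $\Delta>0$ and $T_0>0$ such that, at each $T<T_0$, the density jumps at some chemical potential $\mu_*$:}
\begin{equation}
p'(\mu_*-0)\leq{\rm e}^{1-\Delta/kT}<c_2<p'(\mu_*+0)\ .
\end{equation}
\end{quote}

The condition is easy to evaluate. For discs $\rho_*v_0=\pi/\sqrt{12}$, and Eq.~(\ref{crit}) reads $m/M<\rho_*/\nu$. The strokes (\ref{chi}) have $\nu=1/v_0$ and $\nu=4/v_0$, so condensation occurs for
\begin{equation}
\label{thr}
{m\over M}<{\pi\over\sqrt{12}}\simeq0.907\quad(\chi_{\rm e})\ ,\qquad
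{m\over M}<{\pi\over4\sqrt{12}}\simeq0.227\quad(\chi_{\rm p})\ .
\end{equation}
For $s\propto\cos\omega t+i\lambda\sin\omega t$ over whole periods, this covers $0.23\leq\lambda\leq1$ and $0.8\leq\lambda\leq1$, respectively. For the circular stroke $\rho_{\rm l}=\rho_*$, so the dense phase approaches close packing as $T\to0$.

In three dimensions, take uniformly stressed balls whose stresslet $\sigma\propto b\otimes b$ precesses uniformly, through whole turns, on a cone of half angle $45^\circ$ about the third axis. Then $A\propto5-10n_3^2+13n_3^4$ and $\kappa/\bar A=75/104$. With $\rho_*v_0\geq\pi/\sqrt{18}$, we get $\rho_{\rm l}v_0>0.63$.

For uniformly stressed bodies whose translates tile space, such as parallel squares, hexagons or cubes, we have $\nu=\rho_*=\rho_{\rm l}$. Then {\it every} non-reciprocal stroke condenses, in every dimension $d\geq2$. Since $f$ is convex for $\kappa=0$, the isotherms (\ref{vdw}) of these bodies have a loop at low temperature if and only if the stroke is non-reciprocal.

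\medskip

Finally we ask what is seen in the aligned system when $N$ is fixed. Put the origin at the centroid of $\Omega$. The profile $c+\delta y_1$ produces a constant force density, which is balanced by the fluid pressure and drives no flow. Therefore
\begin{equation}
I_\Omega(c+\delta y_1)=\int_\Omega f(c+\delta y_1)\,dy\ .
\end{equation}
Suppose this were at least $f(c)$ whenever the profile stays in $(0,\rho_*)$. The same would hold for the mollifications of $f$, and Taylor expansion in $\delta$ would show that they are convex. Then $f$ would be convex, which contradicts the forbidden interval at $\mu_*$.

So the integral is smaller than $f(c)$ for some $c$ and $\delta$. By Eq.~(\ref{g}), $f$ is continuous on $(0,\rho_*)$, and the inequality persists on an open interval of $c$. There the uniform profile does not attain the minimum (\ref{can}). By lower semicontinuity, $I_\Omega$ stays a positive distance above that minimum on a closed neighbourhood of the uniform profile.

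\begin{quote}
(V) {\it Under the conditions of (IV), the aligned system has at each $T<T_0$ an open interval of mean densities for which its profile is macroscopically non-uniform, except with a probability exponentially small in $V$.}
\end{quote}

This is the red tide of the model. We note what has not been shown. The weight ${\rm e}^{-S}$ and the prescribed multipoles are the postulates of Ref.~\cite{nks}. We have not derived them from the dynamics of swimmers, where hydrodynamic interactions can suppress aggregation \cite{mglf}. The conditions (\ref{thr}) are sufficient, and we do not know if they are necessary. For the modes $l\leq-3$ alone, $\sigma=0$ and the wall has no effect on the bulk free energy; whether these modes condense remains open. Result (III) excludes a jump of the density, but not other singularities.

We close with a rough estimate, which is not part of the proofs. If $p_0\simeq kTc$, Eq.~(\ref{vdw}) shows that the dilute state becomes unstable at $c\simeq kT/2a$. For a micro-organism of size $l_0$ in three dimensions, dimensional analysis gives $a\sim\eta l_0^6/t_0$. With $\eta\sim10^{-2}\,{\rm g\,cm^{-1}s^{-1}}$, $l_0\sim10^{-2}\,{\rm cm}$, $t_0\sim1\,{\rm s}$ and $kT\sim4\times10^{-14}\,{\rm erg}$, we obtain
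\begin{equation}
c\sim1\ {\rm cm^{-3}}\ ,
\end{equation}
in place of the $10^{-6}\,{\rm cm^{-3}}$ of Ref.~\cite{nks}. The same numbers give $a/(l_0^3kT)\sim10^5$, so room temperature would lie in the low temperature regime of (IV).

\end{document}
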